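# A short proof of the L log L criterion and the double limit theorem for subcritical superprocesses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Ren, Song and Sun proved that, for a class of subcritical superprocesses, an $L\log L$ condition is equivalent to exact exponential decay of the survival probability, and to the existence of the double limits of the law of $X_t$ given $X_{t+r}\neq0$. Their proof uses spine decompositions and their earlier Yaglom theorem. We give a short proof of all these results, including the Yaglom theorem, under the same hypotheses. It uses only the mean formula, the evolution equation and the Lévy–Khintchine representation of the superprocess. It also shows that every limit holds in total variation.

## 1. Introduction

### 1.1 Setting

Let $E$ be a Polish space. Let $\xi$ be a Borel right process on $E$ with laws $\Pi_x$, semigroup $(P_t)$ and lifetime $\zeta$. Let $\psi(x,z)=-\beta(x)z+\psi_0(x,z)$, where

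$$\psi_0(x,z)=\sigma(x)^2z^2+\int_0^\infty(e^{-zu}-1+zu)\,\pi(x,du).$$

Here $\beta,\sigma$ are bounded Borel functions, and $\pi$ is a kernel from $E$ to $(0,\infty)$ with $\sup_x\int(u\wedge u^2)\,\pi(x,du)<\infty$.

Let $\mathcal M$ be the space of finite measures on $E$ with the weak topology, and let $\mathcal M^o=\mathcal M\setminus\{0\}$. The $(\xi,\psi)$-superprocess $X$ is the $\mathcal M$-valued Markov process with

$$\mathbb E_\mu e^{-X_t(f)}=e^{-\mu(V_tf)}$$

for bounded Borel $f\ge0$. Here $V_tf$ is the unique locally bounded nonnegative solution of $V_tf+\int_0^tP_s\psi(\cdot,V_{t-s}f)\,ds=P_tf$. We write $Q_t$ for the transition kernels of $X$. Its mean semigroup is

$$T_tf(x)=\Pi_x\big[e^{\int_0^t\beta(\xi_s)ds}f(\xi_t);\,t<\zeta\big].$$

We make the assumptions of [1], except that $\nu$ need not have full support.

* **(A1)** There are $\lambda<0$, a bounded Borel function $\phi>0$ and a probability measure $\nu$ such that $\nu(\phi)=1$, $T_t\phi=e^{\lambda t}\phi$ and $\nu T_t=e^{\lambda t}\nu$ for all $t\geq 0$.
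* **(A2)** There are finite numbers $\varepsilon_t$, $t>0$, tending to $0$ as $t\to\infty$, such that for every $\nu$-integrable Borel $f\ge0$,
$$|e^{-\lambda t}T_tf-\nu(f)\phi|\le\varepsilon_t\,\nu(f)\phi .$$
* **(A3)** $\mathbb P_\nu(X_t=0)>0$ for all $t>0$.

For $\mu\in\mathcal M^o$ and $t,r\ge0$, put

$$\mathbf Q^\mu_{t,r}=\mathbb P_\mu(X_t\in\cdot\mid X_{t+r}\ne0),\qquad 
\mathcal E=\int_E\nu(dx)\int_0^\infty u\phi(x)\log^+\!\big(u\phi(x)\big)\,\pi(x,du).$$

### 1.2 The result

**Theorem.** *Assume (A1)–(A3). There are a probability measure $Y$ on $\mathcal M^o$ and a constant $K\in[0,\infty)$ such that the following hold for every $\mu\in\mathcal M^o$. The limits in (i), (ii) and (iv) are in total variation.*

**(i)** *For each $r\geq 0$, as $t\to\infty$,*
$$\mathbf Q^\mu_{t,r}(d\eta)\to\mathbf Q_{\infty,r}(d\eta):=e^{-\lambda r}\,\mathbb P_\eta(X_r\ne0)\,Y(d\eta).$$
*In particular $Y=\mathbf Q_{\infty,0}$ is the Yaglom limit.*

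**(ii)** *For each $t\geq 0$, as $r\to\infty$,*
$$\mathbf Q^\mu_{t,r}(d\eta)\to\mathbf Q^\mu_{t,\infty}(d\eta):=\frac{\eta(\phi)}{e^{\lambda t}\mu(\phi)}\,Q_t(\mu,d\eta).$$

**(iii)** *$K>0$ if and only if $\mathcal E<\infty$. With $1/0=\infty$,*
$$\lim_{t\to\infty}e^{-\lambda t}\,\mathbb P_\mu(X_t\ne0)=K\mu(\phi),\qquad\int\eta(\phi)\,Y(d\eta)=1/K .$$

*In (iv) and (v), "$t,r\to\infty$" means $t\wedge r\to\infty$. One of the two indices may equal $\infty$, with $\mathbf Q^\mu_{\infty,r}:=\mathbf Q_{\infty,r}$.*

**(iv)** *If $\mathcal E<\infty$, then as $t,r\to\infty$,*
$$\mathbf Q^\mu_{t,r}(d\eta)\to\mathbf Q_{\infty,\infty}(d\eta):=K\eta(\phi)\,Y(d\eta).$$

**(v)** *If $\mathcal E=\infty$, then $\mathbf Q^\mu_{t,r}\{\eta:\eta(\phi)\le M\}\to0$ as $t,r\to\infty$, for every $M<\infty$. Consequently $\mathbf Q^\mu_{t,r}$ converges neither weakly nor setwise along any sequence with $t,r\to\infty$.*

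This contains all four main theorems of [1]. Parts (i) and (ii) give Theorems 1.1 and 1.2 there. Parts (iii)–(v) give Theorem 1.3, which is the equivalence of:

1. $\mathcal E<\infty$;
2. $\int\eta(\phi)\,\mathbf Q_{\infty,0}(d\eta)<\infty$;
3. $\liminf_{t\to\infty} e^{-\lambda t}\mathbb P_\mu(X_t\ne0)>0$;
4. $\mathbf Q_{\infty,r}$ converges setwise as $r\to\infty$;
5. $\mathbf Q^\mu_{t,\infty}$ converges weakly as $t\to\infty$.

Parts (iii) and (iv) give Theorem 1.4, which identifies the constant in the decay rate, the two iterated limits and the joint limit.

### 1.3 Previous work

For Galton–Watson processes, the conditional limit theorem is due to Yaglom [3], the $L\log L$ criterion to Heathcote, Seneta and Vere-Jones [4], and the double limit theorem to Pakes [5]. Joffe and Spitzer [6] and Hering [7] treated multitype and spatial particle systems analytically. For continuous-state branching processes, see Grey [8], Li [9] and Lambert [10].

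For superprocesses satisfying (A1)–(A3), the best results I know of, and their only proof, are due to Liu, Ren, Song and Sun. The proof occupies two papers.

* In [2] they obtain the Yaglom limit, as a weak limit, by analysing a functional equation for its Laplace functional.
* In [1] they combine this with the size-biasing method of Lyons, Pemantle and Peres [11]. The argument uses Kuznetsov measures, a two-sided stationary spine, a second non-stationary spine, a second-moment estimate with an ergodic zero–one law, and a Skorokhod representation.

### 1.4 What is new

The proof below uses none of these tools and no result of [1] or [2]. Its new step is Lemma 3, a direct proof that the conditioned laws are Cauchy in total variation. All the other conditioned laws are reweightings of these, so their limits follow from elementary integration theory.

The conclusions are also stronger. In [1], the limit in (i), the limit of $\mathbf Q^\mu_{t,\infty}$ and the joint limit are weak limits, whereas here they hold in total variation. Moreover, in statements 4 and 5 above, weak, setwise and total variation convergence turn out to be interchangeable.

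Several ingredients have precedents. The conclusions of Lemma 1 are in [2], and we give a short proof starting from the same evolution equation. Lemma 2 adapts the classical one-type integral test (see [8, 9]). The idea behind Lemma 3 is that a conditioned subcritical population descends from a single recent ancestor. For Galton–Watson trees this idea is used in [11] and by Geiger [12], and convergence in total variation is classical there.

## 2. Standard facts and notation

We use three general facts about superprocesses, none of which involves (A1)–(A3). They hold for bounded Borel $f\ge0$.

**(F1)** *Mean formula* [13, Proposition 2.27]: $\mathbb E_\mu X_t(f)=\mu(T_tf)$.

**(F2)** *Evolution equation* [13, Theorem 2.23]:
$$V_tf=T_tf-\int_0^tT_{t-u}\psi_0(\cdot,V_uf)\,du .$$

**(F3)** *Lévy–Khintchine representation* [13, Sections 2.1 and 2.3]: there are kernels $D_t$ from $E$ to $E$ and $L_t$ from $E$ to $\mathcal M^o$ such that
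$$V_tf(x)=D_tf(x)+\int_{\mathcal M^o}(1-e^{-\eta(f)})\,L_t(x,d\eta).$$

If $\xi$ has finite lifetime, one adds a cemetery state at which $\psi=0$ and restricts measures to $E$. By monotone convergence, (F1) and the upper bound on $T_tf$ in (A2) extend to all Borel $f:E\to[0,\infty]$.

We write $\|\cdot\|$ for the total variation norm, and $hR$ for the measure with density $h$ with respect to $R$. Put

$$q_t(\eta)=\mathbb P_\eta(X_t\ne0).$$

The Markov property gives $Q_sq_t=q_{s+t}$. For $t>0$, let $v_t$ be the increasing limit of $V_t(n\mathbf 1_E)$ as $n\to\infty$, and let $a_t=\nu(v_t)$. Then

$$q_t(\eta)=1-e^{-\eta(v_t)}.$$

For $\eta\ne0$ we have $\mathbb E_\eta X_t(\phi)=e^{\lambda t}\eta(\phi)>0$, so $q_t(\eta)>0$. Together with (A3), this gives $0<a_t<\infty$.

Finally, put

$$\Psi(z)=\int_E\psi_0(x,z\phi(x))\,\nu(dx).$$

The function $\psi_0(x,\cdot)$ is nondecreasing, and $0\le e^{-y}-1+y\le y\wedge y^2$ for $y\geq 0$. Hence $\psi_0(x,z)\le \text{const}\cdot z(1+z)$ uniformly in $x$. By dominated convergence, $\Psi(z)/z\to0$ as $z\downarrow0$.

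## 3. The survival probability

**Lemma 1.** *Each $v_t$, $t>0$, is bounded. As $t\to\infty$,*

$$a_t\to0,\qquad \frac{a_{t+s}}{a_t}\to e^{\lambda s}\ \text{ for each }s\ge0,\qquad \frac{v_t}{a_t\phi}\to1\ \text{ uniformly on }E .$$

*Proof.* For $s,t>0$, the Markov property, Jensen's inequality and (A2) give

$$v_{t+s}(x)=-\log\mathbb E_{\delta_x}e^{-X_s(v_t)}\le T_sv_t(x)\le(1+\varepsilon_s)e^{\lambda s}a_t\phi(x).\tag{1}$$

So every $v_t$ is bounded and $v_{t+s}=V_sv_t$. By (F2),

$$v_{t+s}=T_sv_t-\int_0^sT_{s-u}\psi_0(\cdot,v_{t+u})\,du.\tag{2}$$

From now on let $t\ge1$. Since $0$ is absorbing, $v_t\le v_1$. Hence $\psi_0(\cdot,v_t)\le Cv_t$ for a constant $C>0$, and

$$\gamma_t:=\nu\big(\psi_0(\cdot,v_t)\big)/a_t\in[0,C].$$

Integrating (2) against $\nu$ shows that $k_t=e^{-\lambda t}a_t$ satisfies $k_{t+s}=k_t-\int_t^{t+s}\gamma_uk_u\,du$. Therefore

$$a_{t+s}=a_t\exp\Big(\lambda s-\int_t^{t+s}\gamma_u\,du\Big),\tag{3}$$

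and in particular $a_t\to0$.

*Upper bound.* Put $g_t=v_t/a_t$. By (1) and (3),

$$g_{t+s}\le(1+\varepsilon_s)\exp\Big(\int_t^{t+s}\gamma_u\,du\Big)\phi.\tag{4}$$

Taking $s=1$ gives $g_t\le C'\phi$ for $t\ge2$, where $C'=(1+\varepsilon_1)e^C$. Thus $\gamma_t\le\Psi(C'a_t)/a_t\to0$, and (3) gives $a_{t+s}/a_t\to e^{\lambda s}$. Letting $t\to\infty$ and then $s\to\infty$ in (4), we get

$$\limsup_{t\to\infty}\,\sup_E\, g_t/\phi\le1.$$

*Lower bound.* Since $\nu(g_t)=\nu(\phi)=1$, the upper bound implies

$$d_t:=\nu\big((\phi-g_t)^+\big)=\nu\big((g_t-\phi)^+\big)\to0 .$$

In (2) we have $\psi_0(\cdot,v_{t+u})\le Cv_{t+u}\le CT_uv_t$, so $v_{t+s}\ge(1-Cs)T_sv_t$. Also $a_{t+s}\le e^{\lambda s}a_t$ and $g_t\ge\phi-(\phi-g_t)^+$. For $0<s<1/C$, (A1) and (A2) therefore give

$$g_{t+s}\ge(1-Cs)\,e^{-\lambda s}T_sg_t\ge(1-Cs)\big(1-(1+\varepsilon_s)d_t\big)\phi .$$

Letting $t\to\infty$ and then $s\downarrow0$, we get $\liminf_{t\to\infty}\inf_Eg_t/\phi\ge1$. ∎

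Put $h_r=q_r/a_r$ for $0<r<\infty$, and $h(\eta)=h_\infty(\eta)=\eta(\phi)$. Lemma 1 and the formula $q_r(\eta)=1-e^{-\eta(v_r)}$ give

$$h_r\to h\ \text{ pointwise as } r\to\infty,\qquad h_r\le2h\ \text{ on $\mathcal M$ for all large }r.\tag{5}$$

In particular, for $\mu\in\mathcal M^o$ and $s\ge0$,

$$q_{t+s}(\mu)/q_t(\mu)\to e^{\lambda s}\qquad(t\to\infty).\tag{6}$$

**Lemma 2.** *The limit $K=\lim_{t\to\infty}e^{-\lambda t}a_t$ exists in $[0,\infty)$. It is positive if and only if $\mathcal E<\infty$.*

*Proof.* By (3), the limit exists, and it is positive if and only if $\int_1^\infty\gamma_t\,dt<\infty$. By Lemma 1, for large $t$,

$$\Psi(a_t/2)/a_t\le\gamma_t\le\Psi(2a_t)/a_t .$$

For any $c>0$, the substitution $z=ca_t$ and (3) give

$$\int_1^\infty\frac{\Psi(ca_t)}{ca_t}\,(|\lambda|+\gamma_t)\,dt=\int_0^{ca_1}\frac{\Psi(z)}{z^2}\,dz .$$

The factor $|\lambda|+\gamma_t$ lies between $|\lambda|$ and $|\lambda|+C$. Hence $K>0$ if and only if $\int_0^1\Psi(z)z^{-2}dz<\infty$. By Tonelli's theorem, this integral equals

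$$\nu(\sigma^2\phi^2)+\int_E\nu(dx)\int_0^\infty J(u\phi(x))\,\pi(x,du),\qquad J(y)=y\int_0^y\frac{e^{-w}-1+w}{w^2}\,dw .$$

The integrand defining $J$ lies in $[0,\frac12]$ and differs from $1/w$ by at most $1/w^2$. Using the first fact for $w\le 1$ and the second for $w\ge1$, we get

$$|J(y)-y\log^+y|\le y\wedge y^2 .$$

Since $\phi$ is bounded, this error, evaluated at $y=u\phi(x)$, is integrable against $\nu(dx)\pi(x,du)$. So the integral is finite exactly when $\mathcal E<\infty$. ∎

## 4. The Yaglom limit in total variation

Fix $t>0$. Take $f=n\mathbf 1_E$ in (F3) and let $n\to\infty$. Since $v_t$ is finite, we get $D_t=0$ and $L_t(x,\mathcal M^o)=v_t(x)$. Comparing Laplace functionals, $X_t$ under $\mathbb P_\eta$ is distributed as the sum of the points ("clusters") of a Poisson process on $\mathcal M^o$ with finite intensity $\eta L_t$.

Let $A\subset\mathcal M^o$ be Borel. Let $N$ be the number of clusters and $N_A$ the number that lie in $A$. Then

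$$\mathbf 1_{\{X_t\in A\}}+\mathbf 1_{\{X_t\ne0\}}\le N_A+N .$$

Indeed, equality holds if $N\le1$, and the left side never exceeds $2$. Taking expectations,

$$Q_t(\eta,A)+q_t(\eta)\le\eta\big(L_t(\cdot,A)+v_t\big),\qquad\eta\in\mathcal M.\tag{7}$$

This inequality loses only when there are at least two clusters, which will cost an error of order $q^2$. The main point of the next proof is to bound $q^2$ by a difference of two survival probabilities. The semigroup acts on such a difference simply by shifting time.

**Lemma 3.** *There is a probability measure $Y$ on $\mathcal M^o$ such that $\|\mathbf Q^\mu_{u,0}-Y\|\to0$ as $u\to\infty$, for every $\mu\in\mathcal M^o$.*

*Proof.* Fix $\delta\in(0,1)$. Choose $s>0$ with $\varepsilon_s<\delta$, and $b>0$ with $e^{-\lambda b}=2-\delta$. By Lemma 1, as $\tau\to\infty$,

$$e^{\lambda s}a_{\tau-s}\phi/v_\tau\to1,\qquad v_{\tau-b}/v_\tau\to2-\delta,$$

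uniformly on $E$. Using (A2), we can therefore fix $\tau>s\vee b$ such that, with $t=\tau-s$,

$$T_sf\le(1+\delta)\frac{\nu(f)}{a_t}\,v_\tau\quad\text{for all Borel }f\ge0,\qquad\quad v_{\tau-b}\le2v_\tau.\tag{8}$$

Let $m=\nu L_t/a_t$. This is a probability measure on $\mathcal M^o$ that depends on $\delta$ but not on $\mu$.

Fix a Borel set $A\subset\mathcal M^o$ and $\eta\in\mathcal M$. Write $z=\eta(v_\tau)$ and $q=q_\tau(\eta)=1-e^{-z}$. Apply $Q_s$ to (7), and use (F1) and the first part of (8):

$$B:=Q_\tau(\eta,A)+q\le(1+\delta)\big(m(A)+1\big)z .$$

We also have $B\le2q$ and $(1-q)z=ze^{-z}\le q$. Hence

$$B=(1-q)B+qB\le(1+\delta)\big(m(A)+1\big)q+2q^2 .$$

By the second part of (8),

$$q^2=2q-(1-e^{-2z})\le2q_\tau(\eta)-q_{\tau-b}(\eta).$$

Combining the last two displays, for every $\eta\in\mathcal M$,

$$Q_\tau(\eta,A)\le\big(m(A)+2\delta\big)\,q_\tau(\eta)+2\big(2q_\tau(\eta)-q_{\tau-b}(\eta)\big).$$

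For $u\ge\tau$, integrate this against $Q_{u-\tau}(\mu,d\eta)$ and divide by $q_u(\mu)$:

$$\mathbf Q^\mu_{u,0}(A)-m(A)\le2\delta+2\Big(2-\frac{q_{u-b}(\mu)}{q_u(\mu)}\Big).$$

The right side does not depend on $A$, and by (6) it tends to $4\delta$. Both $\mathbf Q^\mu_{u,0}$ and $m$ are probability measures on $\mathcal M^o$, so the supremum over $A$ of the left side is $\frac12\|\mathbf Q^\mu_{u,0}-m\|$. Thus

$$\limsup_{u\to\infty}\|\mathbf Q^\mu_{u,0}-m\|\le8\delta\qquad\text{for every }\mu\in\mathcal M^o .$$

Since $\delta$ is arbitrary, $\|\mathbf Q^\mu_{u,0}-\mathbf Q^{\mu'}_{u',0}\|\to0$ as $u,u'\to\infty$, for all $\mu,\mu'\in\mathcal M^o$. The probability measures on $\mathcal M^o$ are complete in total variation, so there is a common limit $Y$. ∎

## 5. Proof of the Theorem

Take $K$ from Lemma 2 and $Y$ from Lemma 3. Fix $\mu\in\mathcal M^o$, and write $Y_t=\mathbf Q^\mu_{t,0}$ and $Y_\infty=Y$. For finite $t$ and $r$, the Markov property and (F1) give

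$$\mathbf Q^\mu_{t,r}=\frac{q_rY_t}{Y_t(q_r)},\qquad Y_t(q_r)=\frac{q_{t+r}(\mu)}{q_t(\mu)},\qquad Y_t(h)=\frac{e^{\lambda t}\mu(\phi)}{q_t(\mu)}<\infty.\tag{9}$$

For $r>0$ we may replace $q_r$ by its multiple $h_r$ in the first formula. We use repeatedly that if finite measures converge in total variation to a nonzero measure, then their normalizations converge too.

**(i)** Since $0\leq q_r\le1$, Lemma 3 gives $\|q_rY_t-q_rY\|\to0$ as $t\to\infty$. By (9) and (6), $Y(q_r)=e^{\lambda r}$. Normalizing gives (i).

**(ii)** By (5), (9) and dominated convergence, $\|h_rY_t-hY_t\|\to0$ as $r\to\infty$. Normalizing gives (ii).

We now have a single formula for all $t\in[0,\infty]$ and $r\in(0,\infty]$ that are not both infinite:

$$\mathbf Q^\mu_{t,r}=\frac{h_rY_t}{Y_t(h_r)}.\tag{10}$$

**(iii)** The first claim is Lemma 2. By (5),

$$e^{-\lambda t}q_t(\mu)=e^{-\lambda t}a_t\,h_t(\mu)\to K\mu(\phi).$$

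Next, $Y(h_r)=e^{\lambda r}/a_r\to1/K$ as $r\to\infty$. On the other hand, (5) gives $Y(h_r)\to Y(h)$: use dominated convergence if $Y(h)<\infty$, and Fatou's lemma otherwise. So $Y(h)=1/K$.

**(iv)** Let $\mathcal E<\infty$. By (9) and (iii), $Y_t(h)\to1/K=Y(h)<\infty$. For every $n$,

$$\|hY_t-hY\|\le n\|Y_t-Y\|+\big[Y_t(h)-Y_t(h\wedge n)\big]+\big[Y(h)-Y(h\wedge n)\big].$$

Letting $t\to\infty$ and then $n\to\infty$ shows that $\|hY_t-hY\|\to0$. For large $r$ we have $h_r\le2h$, so

$$\|h_rY_t-hY\|\le2\|hY_t-hY\|+Y(|h_r-h|).$$

The first term depends only on $t$ and tends to $0$. The second depends only on $r$ and tends to $0$ by (5) and dominated convergence. By (10), $\mathbf Q^\mu_{t,r}\to hY/Y(h)=KhY$ as $t,r\to\infty$.

**(v)** Let $\mathcal E=\infty$, so that $Y(h)=\infty$. For every $n$, as $t,r\to\infty$,

$$Y_t(h_r)\ge Y(h_r\wedge n)-n\|Y_t-Y\|\to Y(h\wedge n).$$

Hence $Y_t(h_r)\to\infty$. By (5) and (10), for large $r$,

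$$\mathbf Q^\mu_{t,r}(h\le M)\le\frac{2M}{Y_t(h_r)}\to0 .$$

Since $h(\eta)\le\eta(E)\sup\phi$, it follows that $\int e^{-\eta(E)}\,\mathbf Q^\mu_{t,r}(d\eta)\to0$. The function $\eta\mapsto e^{-\eta(E)}$ is bounded, continuous and strictly positive on $\mathcal M$. So no probability measure on $\mathcal M$ can be a weak limit, or a setwise limit, along any sequence with $t,r\to\infty$. ∎
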